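\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\LTL}{\textsf{LTL}}
\newcommand{\CTLs}{\textsf{CTL}^{*}}
\newcommand{\KLTL}{\textsf{KLTL}}
\newcommand{\KCTL}{\textsf{KCTL}^{*}}
\newcommand{\HLTL}{\textsf{HyperLTL}}
\newcommand{\HCTL}{\textsf{HyperCTL}^{*}}
\newcommand{\HCTLlp}{\textsf{HyperCTL}^{*}_{lp}}
\newcommand{\AP}{\textsf{AP}}
\newcommand{\Agts}{\textsf{Agts}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
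\newcommand{\Know}{\mathsf{K}}

\title{A Short Proof that Hyper and Epistemic Temporal Logics\\ are Incomparable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knowledge modalities and explicit path quantifiers are two ways of letting a temporal logic compare the executions of a system. Bozzelli, Maubert and Pinchinat proved that the resulting logics, KCTL* and HyperCTL*, are expressively incomparable, already over finite Kripke structures and with linear-time witnesses. We give a short, self-contained proof of this theorem, for the same witnesses and with a single atomic proposition. Each direction rests on one application of the pigeonhole principle. The first is a cut-and-paste argument for set disjointness. The second is a pumping argument on paths whose periods are distinct primes.
\end{abstract}

\section{Introduction}

Information-flow requirements such as noninterference~\cite{GM82} compare several executions of a system, which puts them out of reach of $\LTL$ and $\CTLs$. Two families of temporal logics make such comparisons possible.

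Epistemic temporal logics~\cite{FHMV95} do so implicitly, through a modality that ranges over the executions an agent cannot tell apart from the current one. Adding it to $\CTLs$ and $\LTL$, with synchronous perfect recall, gives $\KCTL$ and $\KLTL$. The hyper logics $\HCTL$ and $\HLTL$~\cite{CFKMRS14} do so explicitly, by binding executions to variables and following them in lockstep.

Bozzelli, Maubert and Pinchinat~\cite{BMP15} showed that $\KCTL$ and $\HCTL$ are incomparable: over finite Kripke structures, some $\HLTL$ sentence has no $\KCTL$ equivalent, and some $\KLTL$ sentence has no $\HCTL$ equivalent. Their proof follows a formula through explicit trees by means of purpose-built relations between positions. In the first direction, formulas are balanced and nodes are compared through several distance parameters. In the second, the trees carry a fractal labelling and the relations are defined by recursion on its nested blocks. The second direction has since been used to separate $\HLTL$ from first-order logic with the equal-level predicate~\cite{FZ17} and from $\LTL$ with team semantics~\cite{KMVZ18}. These works rely on the original proof, and we know of no other.

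\medskip
\noindent\textbf{Contribution.} We reprove both directions with no relations between positions and no normal form for formulas. The two ideas are as follows.
\begin{itemize}
\item $\HLTL$ can say that two sets of $m$-bit words, written on the two sides of a tree, intersect. Deciding this takes $2^m$ bits of communication between the sides. A $\KCTL$ formula passes only a bounded number of bits per level, hence $O(m)$ in total.
\item $\KLTL$ can say that $p$ fails on all paths at once. Take $n$ paths on which $p$ fails periodically, with distinct prime periods, and stop the pattern just before the failures first coincide again. A small $\HCTL$ formula follows fewer than $n$ paths at a time. What it sees has already repeated many times, so the pattern can be prolonged without the formula noticing.
\end{itemize}

From~\cite{BMP15} we keep the two witness sentences, the use of trees that branch only at the root, and the observation that a small hyper formula must overlook a path. The other ingredients are classical. The first argument adapts the fooling set for disjointness~\cite{KN97}. Cycles of prime lengths go back to Stockmeyer and Meyer~\cite{SM73}, and Chatterjee and Doyen~\cite{CD16} used them to show that essentially our second property is NP-hard to check. Emerson~\cite{Emerson87} showed that this property is not recognisable by tree automata. Pumping on sets of subformulas is standard for $\LTL$~\cite{SC85}, and Bartocci et al.~\cite{BFHNO21} also obtain $\HLTL$ equivalence from $\LTL$ equivalence of tuples of traces.

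\begin{remark}
For completeness we also derive the consequence drawn in~\cite{BMP15}, that the linear-past logic $\HCTLlp$ strictly extends both logics. The complexity results of that paper are independent of the incomparability theorem and are not revisited here.
\end{remark}

\section{Preliminaries}

Let $\AP$ be a finite set of atomic propositions containing $p$, and let $\Agts$ be a finite set of agents containing $a$. We abbreviate the letters $\emptyset$ and $\{p\}$ of $2^{\AP}$ by $0$ and $1$. Positions in words start at $0$. The size $|\varphi|$ of a formula is the number of nodes of its syntax tree.

$\LTL$ formulas are built from $\top$, $\bot$ and propositions with $\neg$, $\wedge$, $\X$ and $\Until$. In all our logics, $\X\alpha$ holds at position $i$ if $\alpha$ holds at $i+1$, and $\alpha\Until\beta$ holds at $i$ if $\beta$ holds at some $j\geq i$ and $\alpha$ holds at $i,\dots,j-1$. Hence
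\begin{equation}\label{eq:unfold}
\alpha\Until\beta\;\equiv\;\beta\vee\bigl(\alpha\wedge\X(\alpha\Until\beta)\bigr).
\end{equation}
The other Boolean connectives, $\F$, $\G$ and the universal quantifiers are the usual abbreviations.

\medskip
\noindent\textbf{Structures and stars.} A \emph{Kripke structure} has a set of states labelled in $2^{\AP}$, an initial state, and a transition relation giving every state a successor. An \emph{initial path} is an infinite path from the initial state, and its \emph{trace} is its sequence of labels. We write $\pi[0,i]$ for the sequence of the first $i+1$ states of $\pi$.

Take finitely many (at least one) eventually constant words in $\{0,1\}^\omega$, all with the same first letter. Their \emph{star} consists of an initial state, the root, and a separate chain of states for each word. The chain leaves the root, ends in a self-loop, and is labelled so that the initial path through it has that word as its trace. A star is a finite Kripke structure. We call its initial paths \emph{branches}. Distinct branches share only the root.

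\subsection{Epistemic temporal logics}

The formulas of $\KCTL$ are given, for $r\in\AP$ and $b\in\Agts$, by
\[
\varphi::=\top\mid r\mid\neg\varphi\mid\varphi\wedge\varphi\mid\X\varphi\mid\varphi\Until\varphi\mid\exists\varphi\mid\Know_b\varphi .
\]
Given a Kripke structure $K$ and an \emph{observation map} $\Obs:\Agts\to2^{\AP}$, they are evaluated at a position $i$ of an initial path $\pi$. Propositions and temporal modalities are read along $\pi$, and:
\begin{itemize}
\item $\pi,i\models\exists\varphi$ if $\pi',i\models\varphi$ for some initial path $\pi'$ with $\pi'[0,i]=\pi[0,i]$;
\item $\pi,i\models\Know_b\varphi$ if $\pi',i\models\varphi$ for every initial path $\pi'$ whose trace agrees with that of $\pi$ on the propositions of $\Obs(b)$ at positions $0,\dots,i$.
\end{itemize}
In a \emph{sentence}, all temporal and knowledge modalities lie under a path quantifier. Its value at position $0$ is then the same on all initial paths, and we write $(K,\Obs)\models\varphi$ if this value is true. $\KLTL$ consists of the sentences $\forall\varphi$ with no path quantifier in $\varphi$.

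\begin{example}\label{ex:K}
Let $\varphi_{\mathsf K}:=\forall\X\F\Know_a\neg p$, and suppose $p\notin\Obs(a)$. In a star, agent $a$ then observes nothing. So a star satisfies $\varphi_{\mathsf K}$ iff at some position $i>0$ all its branches carry $0$.
\end{example}

\subsection{Hyper logics}

The formulas of $\HCTL$ are given, for $r\in\AP$ and path variables $x$, by
\[
\varphi::=\top\mid r[x]\mid\neg\varphi\mid\varphi\wedge\varphi\mid\X\varphi\mid\varphi\Until\varphi\mid\exists x.\varphi .
\]
They are evaluated at triples $\Pi,y,i$, where $\Pi$ assigns initial paths to the variables, the variable $y$ names the \emph{current path} $\Pi(y)$, and $i$ is a position. Temporal modalities change only $i$, and:
\begin{itemize}
\item $\Pi,y,i\models r[x]$ if $r$ holds at position $i$ of $\Pi(x)$;
\item $\Pi,y,i\models\exists x.\varphi$ if $\Pi[x\leftarrow\pi],x,i\models\varphi$ for some initial path $\pi$ with $\pi[0,i]=\Pi(y)[0,i]$.
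\end{itemize}
A \emph{sentence} has no free variable and no temporal modality outside the quantifiers. Its value at position $0$ does not depend on $\Pi$ or $y$, and we write $K\models\varphi$ if this value is true. $\HLTL$ is the prenex fragment.

\begin{example}\label{ex:H}
The $\HLTL$ sentence
\[
\varphi_{\mathsf H}:=\exists x.\exists y.\;p[x]\Until\bigl(p[x]\wedge\neg p[y]\wedge\X\G(p[x]\leftrightarrow p[y])\bigr)
\]
asks for two initial paths and a position $\ell$ such that the first path satisfies $p$ at $0,\dots,\ell$, the second falsifies $p$ at $\ell$, and the two agree on $p$ after $\ell$.
\end{example}

The logic $\HCTLlp$~\cite{BMP15} adds to $\HCTL$ the past versions of the temporal modalities, and a quantifier $\exists^G x$ defined like $\exists x$ but without the condition $\pi[0,i]=\Pi(y)[0,i]$. We write $\forall^G x$ for its dual and $\G^-\varphi$ for ``$\varphi$ holds at positions $0,\dots,i$''.

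\section{Expressiveness}

We compare logics as in~\cite{BMP15}. A hyper sentence $\varphi$ and an epistemic sentence $\psi$ are \emph{equivalent under $\Obs$} if $K\models\varphi\Leftrightarrow(K,\Obs)\models\psi$ for all finite Kripke structures $K$. Let $\mathcal H$ be a hyper logic and $\mathcal E$ an epistemic one. Then $\mathcal H\leq_\fin\mathcal E$ means that every sentence of $\mathcal H$ has an equivalent in $\mathcal E$ under some observation map. Conversely, $\mathcal E\leq_\fin\mathcal H$ means that every sentence of $\mathcal E$ has an equivalent in $\mathcal H$ under each observation map.

In each direction and for each $n\geq2$, we find two stars $K_n$ and $M_n$ that are separated by the witness sentence but by no sentence of the other logic of size less than $n$. The following property of stars holds for $\exists$ and $\exists x$ alike.
\begin{itemize}
\item[$(\star)$] At position $0$, a path quantifier ranges over all branches. At any later position, it ranges over the current branch only.
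\end{itemize}

\subsection{$\KCTL$ does not subsume $\HCTL$}\label{sec:first}

\begin{theorem}\label{thm:first}
$\HLTL\not\leq_\fin\KCTL$. Specifically, $\varphi_{\mathsf H}$ has no $\KCTL$ equivalent under any observation map.
\end{theorem}

Fix $n\geq 2$, and let $m$ be a length to be chosen below. We write $\overline U$ for the complement of a set $U\subseteq\{0,1\}^m$.

\begin{definition}[The stars $S(U,V)$]
For $U,V\subseteq\{0,1\}^m$, not both empty, $S(U,V)$ is the star with
\[
\text{\emph{left} branches }\;110\,u\,0^\omega\quad(u\in U),\qquad
\text{\emph{right} branches }\;100\,v\,0^\omega\quad(v\in V).
\]
We identify branches with their traces, and abbreviate $S(U,\overline U)$ by $S_U$.
\end{definition}

\begin{proposition}\label{prop:disj}
$S(U,V)\models\varphi_{\mathsf H}$ iff $U\cap V\neq\emptyset$.
\end{proposition}
\begin{proof}
Every branch has $1$ at position $0$ and $0$ at position $2$, which forces $\ell=1$ in Example~\ref{ex:H}. So $\varphi_{\mathsf H}$ asks for a left branch and a right branch that agree after position $1$.
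\end{proof}

The \emph{profile} of $U$ records, for each $\KCTL$ formula $\chi$ with $|\chi|<n$, each observation map, each side (left or right) and each position $i$, the set of truth values that $\chi$ takes at position $i$ on the branches of that side of $S_U$.

From position $m+3$ on, all labels are $0$. By induction on $\chi$, the value of $\chi$ there depends neither on the branch nor on the position. A profile is therefore determined by its entries for $i\leq m+3$. These take at most $C(m+4)$ bits, where $C$ does not depend on $m$, because there are finitely many formulas of size less than $n$ and finitely many observation maps.

Choose $m$ with $2^m>C(m+4)$. As there are $2^{2^m}$ subsets of $\{0,1\}^m$, two distinct subsets $U$ and $V$ have the same profile. Name them so that $U\not\subseteq V$, and put
\[
K_n:=S_U=S(U,\overline U),\qquad M_n:=S(U,\overline V).
\]
Proposition~\ref{prop:disj} gives $K_n\not\models\varphi_{\mathsf H}$ and $M_n\models\varphi_{\mathsf H}$. Theorem~\ref{thm:first} thus follows from the next statement.

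\begin{proposition}\label{prop:first}
For every $\KCTL$ sentence $\psi$ with $|\psi|<n$ and every observation map $\Obs$, we have $(K_n,\Obs)\models\psi\Leftrightarrow(M_n,\Obs)\models\psi$.
\end{proposition}
\begin{proof}
Fix $\Obs$. The star $M_n$ has the left side of $S_U$ and the right side of $S_V$. We prove the following claim by induction on formulas $\chi$ with $|\chi|<n$.
\begin{quote}
At every position of a left branch of $M_n$, $\chi$ has the same value as in $S_U$. At every position of a right branch of $M_n$, it has the same value as in $S_V$.
\end{quote}
As $U\neq\emptyset$, there is a left branch, and the claim for $\psi$ at position $0$ of that branch is the proposition.

Atoms, Boolean connectives and temporal modalities do not leave the branch, so these cases are immediate. Let $\chi$ be $\exists\alpha$ or $\Know_b\alpha$, evaluated at position $i$ of a left branch $\pi$; right branches are symmetric. The value of $\chi$ is determined by the set of values that $\alpha$ takes at position $i$ on the branches over which the modality ranges. We show that this set is the same in $M_n$ and in $S_U$.

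\emph{Case 1: $i>0$, and either $\chi=\exists\alpha$, or $\chi=\Know_b\alpha$ with $p\in\Obs(b)$.} The range is $\{\pi\}$, by $(\star)$, or consists of the branches whose traces agree with $\pi$ up to position $i$. Since position $1$ reveals the side, the range is the same set of left branches in $M_n$ and in $S_U$. The induction hypothesis applies to each of them.

\emph{Case 2: $i=0$, or $\chi=\Know_b\alpha$ with $p\notin\Obs(b)$.} In both stars the range is the set of all branches. By the induction hypothesis, the values of $\alpha$ at position $i$ in $M_n$ are those on the left side of $S_U$ together with those on the right side of $S_V$. Since $U$ and $V$ have the same profile, the latter are exactly the values on the right side of $S_U$.
\end{proof}

\subsection{$\HCTL$ does not subsume $\KCTL$}\label{sec:second}

\begin{theorem}\label{thm:second}
$\KLTL\not\leq_\fin\HCTL$. Specifically, $\varphi_{\mathsf K}$ has no $\HCTL$ equivalent under any observation map with $p\notin\Obs(a)$.
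\end{theorem}

Fix $n\geq2$ and let $N:=2^n$. Choose distinct primes $q_1,\dots,q_n\geq N$, and let $Q:=q_1\cdots q_n$.

\begin{definition}[The stars $T_c$]
For $c\geq1$, $T_c$ is the star with $n$ branches whose $j$-th branch has trace
\[
\bigl(0\,1^{q_j-1}\bigr)^{cQ/q_j}\;1^\omega .
\]
In this subsection, $K_n:=T_1$ and $M_n:=T_{1+N!}$.
\end{definition}

\begin{proposition}\label{prop:level}
If $p\notin\Obs(a)$, then $(K_n,\Obs)\not\models\varphi_{\mathsf K}$ and $(M_n,\Obs)\models\varphi_{\mathsf K}$.
\end{proposition}
\begin{proof}
Branch $j$ of $T_c$ carries $0$ at position $i$ iff $i<cQ$ and $q_j$ divides $i$. So all branches carry $0$ at $i$ iff $i<cQ$ and $Q$ divides $i$. Such an $i>0$ exists iff $c>1$, and Example~\ref{ex:K} applies.
\end{proof}

We encode $T_c$ as a single infinite word $w_c$ over new propositions $p_1,\dots,p_n$, by letting $p_j$ hold at position $i$ iff branch $j$ carries $1$ there.

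\begin{lemma}\label{lem:pump}
Every $\LTL$ formula $\theta$ with $|\theta|\leq n$ has the same value at position $0$ of $w_1$ and of $w_{1+N!}$.
\end{lemma}
\begin{proof}
The syntax tree of $\theta$ has fewer than $n$ leaves, so some $p_j$ does not occur in $\theta$. Erase $p_j$ from $w_c$. All the remaining periods divide $Q/q_j$, so the resulting word is
\[
u^{\,cq_j}\,v,
\]
where $u$ has length $Q/q_j$, $v$ is a constant infinite word, and neither depends on $c$.

Let $\tau_k$ be the set of subformulas of $\theta$ that are true at position $0$ of $u^kv$. By~\eqref{eq:unfold} and induction on subformulas, the set of subformulas true at a position is determined by the letter there and the set true at the next position. Hence $\tau_{k+1}=f(\tau_k)$ for a function $f$ independent of $k$. There are at most $N$ sets of subformulas, so two of $\tau_0,\dots,\tau_N$ coincide. From index $N$ on, the sequence is therefore periodic with a period dividing $N!$. As $q_j\geq N$, we get $\tau_{q_j}=\tau_{(1+N!)q_j}$.
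\end{proof}

Theorem~\ref{thm:second} follows from Proposition~\ref{prop:level} and the next statement.

\begin{proposition}\label{prop:second}
For every $\HCTL$ sentence $\psi$ with $|\psi|<n$, we have $K_n\models\psi\Leftrightarrow M_n\models\psi$.
\end{proposition}
\begin{proof}
Identify branches with their indices $1,\dots,n$, so that one assignment $\Pi$ serves for all the stars $T_c$.

\emph{Below the root, quantifiers can be removed.} For a $\HCTL$ formula $\chi$, define an $\LTL$ formula $\chi^{\Pi,y}$ by
\[
(p[x])^{\Pi,y}:=p_{\Pi(x)},\qquad
(r[x])^{\Pi,y}:=\bot\quad(r\neq p),\qquad
(\exists x.\alpha)^{\Pi,y}:=\alpha^{\Pi[x\leftarrow\Pi(y)],\,x},
\]
the translation commuting with all other operators. It does not depend on $c$, and $|\chi^{\Pi,y}|\leq|\chi|$. By $(\star)$ and induction on $\chi$, for all $i>0$,
\begin{equation}\label{eq:ltl}
\Pi,y,i\models\chi\ \text{ in }T_c\quad\Longleftrightarrow\quad\chi^{\Pi,y}\text{ holds at position $i$ of }w_c .
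\end{equation}

\emph{At the root.} Call $\chi$ \emph{stable} if, for all $\Pi$ and $y$, it has the same value at $\Pi,y,0$ in $K_n$ and in $M_n$. If $|\chi|<n$, then $\X\chi$ is stable, by~\eqref{eq:ltl} for $i=1$ and Lemma~\ref{lem:pump} for $\theta=\X(\chi^{\Pi,y})$.

Now every $\chi$ with $|\chi|<n$ is stable, by induction on $\chi$. Atoms are stable because both roots are labelled $0$. Boolean connectives preserve stability, and so does $\exists x$, which ranges over $1,\dots,n$ in both stars. The case $\X\alpha$ has just been treated. Finally, $\alpha\Until\beta$ is by~\eqref{eq:unfold} a Boolean combination of $\alpha$, $\beta$ and $\X(\alpha\Until\beta)$. The first two are stable by the induction hypothesis, and the third by the previous paragraph. In particular, $\psi$ is stable.
\end{proof}

\subsection{$\HCTLlp$ strictly extends both logics}

This last step uses the translation of~\cite{BMP15} unchanged.

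\begin{corollary}
$\KCTL$ and $\HCTL$ are expressively incomparable over finite Kripke structures, and $\HCTLlp$ is strictly more expressive than each of them.
\end{corollary}
\begin{proof}
Incomparability is Theorems~\ref{thm:first} and~\ref{thm:second}. Since $\HCTLlp$ contains $\HCTL$, the rest follows once $\KCTL$ is translated into $\HCTLlp$. Fix $\Obs$ and two variables $x_0,x_1$. For $h\in\{0,1\}$, let $g_h$ commute with $\top$, the Boolean connectives and the temporal modalities, and put
\begin{align*}
g_h(r)&:=r[x_h],\qquad\qquad g_h(\exists\alpha):=\exists x_h.\,g_h(\alpha),\\
g_h(\Know_b\alpha)&:=\forall^G x_{1-h}.\Bigl(\bigl(\G^-\textstyle\bigwedge_{r\in\Obs(b)}(r[x_h]\leftrightarrow r[x_{1-h}])\bigr)\rightarrow g_{1-h}(\alpha)\Bigr).
\end{align*}
Each clause restates the semantics of its operator, with $x_h$ naming the current path. By induction on $\chi$, in every Kripke structure, $\Pi,x_h,i\models g_h(\chi)$ iff $\Pi(x_h),i\models\chi$. So a $\KCTL$ sentence $\psi$ is equivalent to the sentence $\exists x_0.\,g_0(\psi)$.
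\end{proof}

\section{Discussion}

The stars used here are not economical: Section~\ref{sec:first} uses exponentially many branches in $m$, and Section~\ref{sec:second} uses very long ones. This is harmless, as the theorem asks only that they be finite.

In return, the pumping argument needs no property of $\LTL$ beyond finite memory. It applies as well to a sentence made of $d\geq1$ path quantifiers followed by a B\"uchi automaton with $s$ states that reads the $d$ traces in lockstep. Take $n=d+1$ and $N=2^s$, so that every assignment misses some branch $j$, and let $\tau_k$ be the set of states from which the automaton accepts $u^kv$. Again $\tau_{k+1}$ is a function of $\tau_k$, so the automaton accepts the same assignments in $K_n$ and in $M_n$. Thus $\varphi_{\mathsf K}$ remains inexpressible when the quantifier-free part of a $\HLTL$ sentence may be any $\omega$-regular condition.

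\end{document}
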